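# Aberration Removal at Arbitrary Optical Depth for Ultracold Atom Microscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digital aberration removal lets a simple objective image ultracold atoms near its diffraction limit, but the Bayesian method of Altuntaş and Spielman relies on a small-signal approximation that biases dense clouds. Here we remove that approximation. Adding one term to the noise covariance gives a closed-form filter that recovers the complex transmission of a compact cloud of any optical depth from one image. With $n$ photo-electrons per pixel, its worst-case mean-square error is $n^{-\nu+o(1)}$. The exponent is $\nu=1$ when part of the aperture's rim is blocked, as by an atom chip. For a circular aperture whose even aberrations have degree $d\ge2$, it is $\nu=(d-1)/(d+1)$. We prove that no estimator, linear or not, has a better exponent over the same class of objects. A sensor $O(\ln n)$ pixels wide suffices. All results are analytic, and we report no simulations or measurements.

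---

In X-ray imaging, electron microscopy and atomic physics alike, a camera records an intensity while the object is encoded in a complex field. For weak objects the two are linked by a contrast transfer function, which can be inverted to refocus images of cold atoms [1,2]. Altuntaş and Spielman [3] regularized this inversion using the fact that the atoms occupy a finite window, and so corrected the high-order aberrations of an aspheric objective. Their method is linear in the optical depth. They found that it underestimates dense clouds, doubted that the nonlinear problem allows further algebraic progress, and suggested numerical minimization.

Strong objects are presently handled in two ways. One changes the optics, using an off-axis reference beam [4,5] or an aperture whose edge passes through the unscattered beam [6]. The other keeps the optics and solves a nonconvex problem iteratively [7–10], to our knowledge without a guarantee of reaching the true object.

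On the theoretical side, Greenaway [11] showed that a specially designed spatial filter permits phase recovery from one intensity profile in one dimension. Maretzke [12] proved that one hologram determines a compact object of any strength. Stability estimates exist for the linearized problem [13], also with finite detectors [14]. References [12–14] concern free propagation with no aperture. We know of no error bound for the nonlinear problem in a microscope with finite numerical aperture (NA).

Here we give such a bound, attain it without iteration, and show that its exponent is optimal. The mechanism is the edge of the aperture. In the spectrum of the image, the linear signal jumps at the edge while the nonlinear signal continues analytically across it. The spatial frequencies beyond the NA, which Ref. [3] discards, therefore determine the nonlinear signal within it.

Our filter combines known ideas: lifting [15], treating model error as correlated noise [16], and bounding a linear estimator by a modulus of continuity [17]. The closest algorithm is PhaseLin [18], which contains the same squared-kernel covariance and whose error is averaged over Gaussian signals near an initial guess. Our contribution is to show that in a microscope such a filter converges for every object, at the best possible rate.

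Section I sets out the imaging model, and Sec. II derives the filter and states the main theorem. Section III proves the upper bound and Sec. IV the lower bounds. Section V recovers the optical depth and the pupil function.

## I. IMAGING BEYOND THE SMALL-SIGNAL LIMIT

### A. Object and pupil

We use units with $k_{\rm NA}=1$, write $D$ for the closed unit disk, and set $\hat f(\mathbf k)=\int f(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}d\mathbf r$. Norms $\|\cdot\|$ are $L^2$ norms. The positive constants $c$ and $C$ depend only on the fixed parameters of the problem and may change from line to line.

A thin cloud with optical depth OD, probed by a plane wave at normalized detuning $\bar\delta$, transmits the field $1+f$ with

$$f=\exp\left[-\left(\tfrac12+i\bar\delta\right){\rm OD}\right]-1. \tag{1}$$

We assume only that $f$ vanishes outside a bounded open window $W$ and that $\|f\|\le M$. Since Eq. (1) gives $|f|\le2$, the choice $M=2|W|^{1/2}$ covers every cloud in the window, at every detuning.

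The scattered field in the image plane is $u=h*f$, where

$$\hat h=1_A\,e^{p},\qquad p=-\gamma+i\beta-i\theta. \tag{2}$$

Here $A$ is the aperture and $\theta$ is the shift from the phase dot. As in the fitted model of Ref. [3], the attenuation $\gamma(\mathbf k)$ and wavefront error $\beta(\mathbf k)$ are polynomials. The image intensity is $|1+u|^2=1+g$, with

$$g=2\,{\rm Re}\,u+|u|^2. \tag{3}$$

Complex conjugation in real space acts on spectra as $F^\#(\mathbf k)=\overline{F(-\bar{\mathbf k})}$. We define

$$\Delta=p-p^\#=-2\gamma_-+2i\beta_+-2i\theta,\qquad d=\deg\Delta, \tag{4}$$

where $\pm$ label even and odd parts. For symmetric attenuation, $d$ is the degree of the even aberrations.

### B. Apertures

We treat two kinds of aperture.

* **Circular:** $A=D$. In this case we assume $d\ge2$, which holds for any defocus.
* **Clipped:** $A=D\setminus O$. The compact obstruction $O\subset D$ contains all points of $D$ near some rim point $\mathbf e$, and lies within $|\mathbf k-\mathbf e|<1$. No condition on $d$ is needed.

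A straight edge blocking $k_y\ge b$ gives a clipped aperture whenever $1/2<b<1$. The atom chip of Ref. [3] cuts off at $0.26\ \mu{\rm m}^{-1}$, which against ${\rm NA}/\lambda=0.41\ \mu{\rm m}^{-1}$ is $b\approx0.63$. Protrusions such as screw heads are allowed if they stay within unit distance of $\mathbf e$.

### C. Detection

The sensor has square pixels of side $a\le\pi/2$, centered at $a\mathbf i$ with integers $|i_x|,|i_y|\le J$. This is the Nyquist condition for $g$, and it is met in Ref. [3]. Let $g_{\mathbf i}$ be the average of $g$ over pixel $\mathbf i$. The counts $N_{\mathbf i}$ are independent Poisson variables with means $n(1+g_{\mathbf i})$. The measurement vector has entries $m_{\mathbf i}=N_{\mathbf i}/n-1$.

We write $\sigma=n^{-1/2}$ and $\ell=\ln(1/\sigma)$. Then $\mathbf m$ has mean $\mathbf g$, and each entry has variance at most $I_{\max}\sigma^2$, where $I_{\max}=(1+\|h\|M)^2$.

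### D. Bias of small-signal inverses

Reference [3] linearizes Eq. (1) and drops $|u|^2$ from Eq. (3). The resulting bias cannot be tuned away. Consider flat clouds with ${\rm OD}=t$ on $W$ and $0\le t\le t_0$. By Eqs. (1)–(3), the mean of any linear function of the image lies in the span of

$$1,\quad e^{-t/2}\cos\bar\delta t,\quad e^{-t/2}\sin\bar\delta t,\quad e^{-t}.$$

This finite-dimensional space does not contain the function $t$, and so lies a positive distance from it on $[0,t_0]$. Every reconstruction that outputs OD linearly therefore has a worst-case bias bounded away from zero, whatever the photon number or regularization. We instead estimate $f$, and invert Eq. (1) afterwards.

## II. REGULARIZATION

### A. Bayesian framework

Equation (3) is linear in the pair $(f,X)$, where $X(\mathbf r,\mathbf r')=f(\mathbf r)\overline{f(\mathbf r')}$. We write

$$\mathbf g=\mathbf Bf+\mathbf SX. \tag{5}$$

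Here $\mathbf Bf$ is the pixel average of $2\,{\rm Re}(h*f)$, and $\mathbf SX$ is the pixel average of $\iint h(\mathbf x-\mathbf r)\overline{h(\mathbf x-\mathbf r')}X(\mathbf r,\mathbf r')\,d\mathbf r\,d\mathbf r'$.

We now forget the relation between $X$ and $f$, and let $X$ be any square-integrable Hermitian kernel on $W\times W$. Both unknowns are regarded as real vectors, with $\langle\psi,f\rangle={\rm Re}\int\bar\psi f$ and likewise for $X$. Independent Gaussian priors give the objective function

$$E=\frac{|\mathbf Bf+\mathbf SX-\mathbf m|^2}{\sigma^2}+\frac{\|f\|^2}{M^2}+\frac{\|X\|^2}{M^4}. \tag{6}$$

The $f$ component of its minimizer is

$$\boxed{\,f_{\rm est}=M^2\mathbf B^T\mathbf G^{-1}\mathbf m,\qquad \mathbf G=\sigma^2+M^2\mathbf B\mathbf B^T+M^4\mathbf S\mathbf S^T.\,} \tag{7}$$

The kernel $X$ never has to be constructed. With

$$\kappa(\mathbf x,\mathbf x')=\int_W h(\mathbf x-\mathbf r)\overline{h(\mathbf x'-\mathbf r)}\,d\mathbf r, \tag{8}$$

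the entries of $\mathbf B\mathbf B^T$ and $\mathbf S\mathbf S^T$ are the averages of $4\,{\rm Re}\,\kappa$ and $|\kappa|^2$ over pairs of pixels. Equation (7) is thus a windowed Tikhonov inverse with $M^4|\kappa|^2$ added to the noise covariance. It depends on the microscope and the exposure but not on the image, so it is computed only once.

The prior covariance $M^2$ of $f$ may be replaced by any real-linear covariance bounded above and below by positive constants. This changes only the constants in what follows. The method of Ref. [3], with a hard window and uniform noise, is the singular limit in which $X$ is frozen at zero and $f$ is confined to real multiples of $\frac12+i\bar\delta$.

### B. Error bars

The priors serve only to define the filter. The following bound holds for each fixed object, at every $n$ and $J$. For any $\psi\in L^2(W)$,

$$\mathbb E\,\langle\psi,f_{\rm est}-f\rangle^2\le\max(2,I_{\max})\,s^2,\qquad s^2=M^2\|\psi\|^2-M^4(\mathbf B\psi)^T\mathbf G^{-1}\mathbf B\psi. \tag{9}$$

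To derive it, define

$$\mathbf v=(f/M,\;X/M^2),\qquad \mathbf T=(M\mathbf B,\;M^2\mathbf S),\qquad \Psi=(M\psi,\;0).$$

Then $\mathbf g=\mathbf T\mathbf v$ and $\mathbf G=\sigma^2+\mathbf T\mathbf T^T$. For the true object $\|X\|=\|f\|^2$, so $\|\mathbf v\|^2\le2$.

Let $\mathbf w=\mathbf G^{-1}\mathbf T\Psi$ and $\mathbf y=\Psi-\mathbf T^T\mathbf w$. The error is

$$\langle\psi,f_{\rm est}-f\rangle=\mathbf w\cdot(\mathbf m-\mathbf g)-\langle\mathbf y,\mathbf v\rangle,$$

whose mean square is at most $I_{\max}\sigma^2|\mathbf w|^2+2\|\mathbf y\|^2$. Since $\mathbf T\mathbf y=\sigma^2\mathbf w$,

$$s^2=\langle\Psi,\mathbf y\rangle=\|\mathbf y\|^2+\sigma^2|\mathbf w|^2,$$

which proves Eq. (9).

For $s>0$, the vector $\mathbf y/s$ has norm at most 1. It also satisfies $|\mathbf T\mathbf y/s|\le\sigma$ and $\langle\Psi,\mathbf y/s\rangle=s$. Hence

$$s\le\sup\left\{\langle\psi,f\rangle:\ \|f\|\le M,\ \|X\|\le M^2,\ |\mathbf Bf+\mathbf SX|\le\sigma\right\}. \tag{10}$$

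The error is therefore controlled by how much of $f$ can be hidden beneath the noise by an arbitrary $X$.

### C. Convergence rate

We compare a reconstruction with the field that an ideal, unobstructed objective would deliver, using the worst-case error

$$\mathcal R=\sup_{\|f\|\le M}\mathbb E\int_D|\hat f_{\rm est}-\hat f|^2\,d\mathbf k. \tag{11}$$

**Theorem.** *Fix $W$, $M$, $a$ and the pupil. Let $\nu=1$ for a clipped aperture and $\nu=(d-1)/(d+1)$ for a circular one. As $n\to\infty$:*

1. *The filter (7) has $\mathcal R\le n^{-\nu+o(1)}$ provided that $J\ge K\ln n$, where $K$ depends only on $A$ and $a$.*
2. *Every estimator, on a sensor of any size, has $\mathcal R\ge n^{-\nu-o(1)}$.*
3. *Every estimator has $\mathcal R\ge e^{-CJ\ln J}$ for $J\ge2$. Any power-law rate therefore requires $J\ge c\ln n/\ln\ln n$.*

With a circular aperture, pure defocus gives $\nu=1/3$ and quartic aberrations give $\nu=3/5$. With a clipped aperture the exponent is the same as for measuring a single number.

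## III. SEPARATING THE LINEAR AND NONLINEAR SIGNALS

Throughout this section, $(f,X)$ is any pair satisfying the three constraints in Eq. (10), and $J\ge K\ln n$. We write $x\prec\sigma^t$ to mean $|x|\le\sigma^{t-o(1)}$ as $\sigma\to0$, uniformly over such pairs. We will show that

$$\hat f\prec\sigma^\nu\quad\text{on every bounded subset of }\mathbb C^2. \tag{12}$$

Part 1 of the theorem then follows from Eqs. (9) and (10) with $\psi=e^{i\mathbf k\cdot\mathbf r}$ and $\psi=ie^{i\mathbf k\cdot\mathbf r}$.

### A. Analytic continuation

We need three standard kinds of estimate. The first says that a finite sensor measures a spectrum accurately wherever that spectrum is analytic. It is a form of spectral filtering [19] and is proved in the Appendix.

**Lemma 1.** *Let $\Phi$ be $2\pi$-periodic in two real variables, with Fourier coefficients $\Phi_{\mathbf i}$. Suppose that it extends holomorphically to a closed polydisk of radius $\delta<\pi$ about a real point $\mathbf k_*$. If $\Phi$ and its extension are bounded by 1, then for every integer $j\ge1$*

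$$|\Phi(\mathbf k_*)|\le(4j+1)\Big(\sum_{|i_x|,|i_y|\le2j}|\Phi_{\mathbf i}|^2\Big)^{1/2}+Cj^2e^{-cj},$$

*where $c$ and $C$ depend only on $\delta$.*

**Lemma 2.** *Consider entire functions of two variables that are uniformly bounded on each bounded set. If they are $\prec\sigma^t$ on a fixed real rectangle, where $t>0$, then they are $\prec\sigma^t$ on every bounded set.*

*Proof.* Take a function $G$ of one variable and scale the interval to $[-1,1]$. Apply Hadamard's three-circles theorem to $G[(z+1/z)/2]$ on $1\le|z|\le R$. For $1\le|z|\le r<R$ it gives

$$|G|\le\sigma^{(t-o(1))(1-\tau)}C_R^{\tau},\qquad \tau=\ln r/\ln R.$$

Taking $R$ large makes $\tau$ arbitrarily small. Now apply this to each variable in turn. ∎

**Lemma 3.** *Let $V$ be entire in one variable, with $|V(\zeta)|\le Ce^{C|\zeta|}$. Suppose that $|V|\le\eta$ on $|\zeta|\le1$, where $|\ln\eta|=O(\ell)$. Then for fixed $0<\tau<1$, we have $|V|\le\eta^{1-\tau}\sigma^{-o(1)}$ on $|\zeta|\le2\ell^\tau$.*

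*Proof.* Apply the three-circles theorem between the radii $1$ and $\ell/\ln\ell$. On the outer circle $|V|\le\sigma^{-o(1)}$, and $\ln(2\ell^\tau)/\ln(\ell/\ln\ell)=\tau+o(1)$. ∎

### B. The spectrum at the aperture edge

Let $g$ now denote the continuous image whose pixel averages are $\mathbf Bf+\mathbf SX$, and let $F=e^p\hat f$. Its spectrum is

$$\hat g(\mathbf k)=1_A(\mathbf k)F(\mathbf k)+1_A(-\mathbf k)F^\#(\mathbf k)+Q(\mathbf k), \tag{13}$$

where

$$Q(\mathbf k)=\frac1{4\pi^2}\int_{A\cap(A+\mathbf k)}Y(\mathbf q,\mathbf q-\mathbf k)\,d\mathbf q,$$

$$Y(\mathbf q,\mathbf q')=e^{p(\mathbf q)}\,\overline{e^{p(\bar{\mathbf q}')}}\iint X(\mathbf r,\mathbf r')\,e^{-i\mathbf q\cdot\mathbf r+i\mathbf q'\cdot\mathbf r'}d\mathbf r\,d\mathbf r'.$$

Because $W$ is bounded, $F$ and $Y$ are entire and uniformly bounded on bounded sets. The spectrum $\hat g$ is uniformly bounded and vanishes for $|\mathbf k|>2$.

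**Circular aperture.** Write $\mathbf k=2\cos\phi\;\mathbf e_\alpha$, with $\mathbf e_\alpha=(\cos\alpha,\sin\alpha)$ and $0<\phi<\pi/2$. The overlap $D\cap(D+\mathbf k)$ is parameterized by

$$\mathbf q=\mathbf k/2+t(\cos\phi v-\cos\phi)\,\mathbf e_\alpha+\sin(\phi v)\,\mathbf e_\alpha^\perp,\qquad |t|,|v|\le1.$$

Therefore $Q=Q_D$, where

$$Q_D=\frac{\phi}{4\pi^2}\int_{-1}^1\!\int_{-1}^1Y(\mathbf q,\mathbf q-\mathbf k)\,(\cos\phi v-\cos\phi)\cos\phi v\;dt\,dv. \tag{14}$$

This is an entire function of $(\phi,\alpha)$, uniformly bounded on bounded sets. In particular, it has no singularity at the aperture edge $\phi=\pi/3$.

**Clipped aperture.** Every $\mathbf q\in O$ has $|\mathbf q-\mathbf e|<1$. This forces $\mathbf q\cdot\mathbf e>0$ and hence $|\mathbf q+\mathbf e|>1$. By compactness, for all $\mathbf k$ near $-\mathbf e$ the set $O+\mathbf k$ lies inside $D$ and the set $O-\mathbf k$ lies outside it. For such $\mathbf k$,

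$$1_A(\mathbf q)1_A(\mathbf q-\mathbf k)=1_D(\mathbf q)1_D(\mathbf q-\mathbf k)-1_O(\mathbf q-\mathbf k),$$

and so

$$Q=Q_D-\frac1{4\pi^2}\int_OY(\mathbf q+\mathbf k,\mathbf q)\,d\mathbf q. \tag{15}$$

The right side is again entire in $(\phi,\alpha)$ and uniformly bounded on bounded sets. Near $-\mathbf e$ we also have $1_A(\mathbf k)=1_D(\mathbf k)$ and $1_A(-\mathbf k)=0$.

In both cases, then, there is a neighborhood of a rim point on which

$$\hat g=Q+1_DL,\qquad L=\begin{cases}F&\text{(clipped)},\\ F+F^\#&\text{(circular)}.\end{cases} \tag{16}$$

### C. Removing the nonlinear signal

Within this neighborhood, fix two small closed rectangles in $(\phi,\alpha)$, one strictly outside the rim and one strictly inside. The map $(\phi,\alpha)\mapsto\mathbf k$ has nonzero Jacobian there. Hence $\hat g$ has a uniformly bounded holomorphic extension to a polydisk of fixed radius about each point of either rectangle.

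By the Nyquist condition, for $|k_x|,|k_y|<\pi/a$,

$$a^2\sum_{\mathbf i}g_{\mathbf i}\,e^{-ia\mathbf k\cdot\mathbf i}={\rm sinc}(ak_x/2)\,{\rm sinc}(ak_y/2)\,\hat g(\mathbf k).$$

The sinc factors are at least $2/\pi$, and the $g_{\mathbf i}$ on the sensor have Euclidean norm at most $\sigma$. We apply Lemma 1 in the variable $a\mathbf k$ with $j=\lceil\ell/c\rceil$. This needs $J\ge2j$, which fixes $K$. The result is $\hat g\prec\sigma$ on both rectangles.

On the outer rectangle $\hat g=Q$, so $Q\prec\sigma$ there. Lemma 2, in the variables $(\phi,\alpha)$, extends this bound to the inner rectangle. Subtracting gives $L\prec\sigma$ on the inner rectangle, whose image contains a rectangle in $\mathbf k$. A second use of Lemma 2 yields

$$L\prec\sigma\quad\text{on every bounded subset of }\mathbb C^2. \tag{17}$$

For a clipped aperture $\hat f=e^{-p}L$, and Eq. (12) follows.

### D. Removing the twin image

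For a circular aperture, Eq. (17) says only that $e^\Delta\hat f+\hat f^\#\prec\sigma$. We separate the two terms with a Wronskian, a classical device from the theory of Padé approximation.

Fix a closed arc of real directions $\mathbf e_\alpha$ on which the degree-$d$ part of $\Delta$ does not vanish. Restrict all functions to the line $\mathbf k=\zeta\mathbf e_\alpha$ with $\zeta\in\mathbb C$. The estimates below are uniform over the arc. Let

$$\mu=\max_{|\zeta|\le1}|\hat f|.$$

Our aim is to show $\mu\prec\sigma^\nu$, so we may assume $\mu\ge\sigma$.

**Truncation.** The Taylor coefficients of $\hat f$ are bounded by $Cr_W^j/j!$, where $r_W=\sup_W|\mathbf r|$. Let $U$ be the Taylor polynomial of degree $N=\lceil3\ell/\ln\ell\rceil$. For small $\sigma$ it differs from $\hat f$ by at most $\sigma^2$ on $|\zeta|\le2$. The maxima of $|U|$ and $|U^\#|$ on the unit disk therefore lie in $[\mu/2,2\mu]$. Also,

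$$Z=e^\Delta U+U^\#\prec\sigma\quad\text{on }|\zeta|\le2.$$

**Upper bound on the Wronskian.** Define the polynomial

$$V=e^{-\Delta}\left(Z'U^\#-ZU^{\#\prime}\right)=\Delta'UU^\#+U'U^\#-UU^{\#\prime}. \tag{18}$$

On the unit disk, Cauchy's estimate gives $Z'\prec\sigma$, and Bernstein's inequality gives $|U^{\#\prime}|\le2N\mu$. The first form of Eq. (18) then gives $|V|\le\mu\sigma^{1-o(1)}$ there. The second form, together with the coefficient bound, gives $|V|\le Ce^{C|\zeta|}$ everywhere. Setting $\rho=\ell^{1/d}$, Lemma 3 yields

$$|V|\le(\mu\sigma)^{1-1/d}\sigma^{-o(1)}\quad\text{for }|\zeta|\le2\rho. \tag{19}$$

**Lower bound on the Wronskian.** Let $\zeta_1,\dots,\zeta_{N'}$ be the zeros of $UU^\#$, so that $N'\le2N$. Consider

$$\Lambda(\zeta)=\sum_j\frac{\rho+|\zeta_j|}{|\zeta-\zeta_j|}.$$

Each term has average less than 7 over the annulus $\rho\le|\zeta|\le2\rho$, for the following reasons.

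* If $|\zeta_j|\ge4\rho$, the term is at most $5/2$ throughout the annulus.
* Otherwise its numerator is at most $5\rho$, and the area integral of $1/|\zeta-\zeta_j|$ is at most $4\pi\rho$. The annulus has area $3\pi\rho^2$, so the average is at most $20/3$.

Hence some point $\zeta_*$ of the annulus has $\Lambda(\zeta_*)\le7N'$.

By the inequality of arithmetic and geometric means,

$$\prod_j|\zeta_*-\zeta_j|\ge7^{-N'}\prod_j(\rho+|\zeta_j|).$$

A polynomial's maximum on the unit disk is at most the modulus of its leading coefficient times the product of $\rho+|\zeta_j|$ over its zeros. Applying this to $U$ and to $U^\#$ gives

$$|UU^\#(\zeta_*)|\ge7^{-2N}\mu^2/4=\mu^2\sigma^{o(1)}.$$

At the same point, $|U'/U|+|U^{\#\prime}/U^\#|\le\Lambda/\rho\le14N/\rho$, while $|\Delta'|\ge c\rho^{d-1}=c\ell/\rho$. Since $N=o(\ell)$ and $d\ge2$, for small $\sigma$

$$|V(\zeta_*)|\ge\frac{c\ell-14N}{\rho}\,|UU^\#(\zeta_*)|\ge\mu^2\sigma^{o(1)}. \tag{20}$$

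Comparing Eqs. (19) and (20) gives $\mu^{1+1/d}\prec\sigma^{1-1/d}$, that is,

$$\mu\prec\sigma^{(d-1)/(d+1)}.$$

This bounds $\hat f$ on a real sector, and Lemma 2 extends the bound to Eq. (12). Part 1 of the theorem is proved.

## IV. FUNDAMENTAL LIMITS

### A. Indistinguishable objects

We use Le Cam's two-point method [20]. Suppose that $f_1$ and $f_2$ produce intensities of at least $1/4$ everywhere, and that their images satisfy $\|g_1-g_2\|\le C\sigma$. The Hellinger affinity of the two Poisson data sets is

$$\exp\Big[-\frac n2\sum_{\mathbf i}\left(\sqrt{1+g_{1,\mathbf i}}-\sqrt{1+g_{2,\mathbf i}}\right)^2\Big]\ge\exp\Big[-\frac{n\|g_1-g_2\|^2}{2a^2}\Big]\ge c.$$

The overlap $\sum\min(P_1,P_2)$ of the two distributions is at least half the squared affinity. For any outcome, the squared errors with respect to the two objects sum to at least half their squared separation. Every estimator therefore obeys

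$$\mathcal R\ge c\int_D|\hat f_1-\hat f_2|^2\,d\mathbf k. \tag{21}$$

For a clipped aperture, take $f_1=0$ and let $f_2$ be the cloud with ${\rm OD}=\sigma$ on $W$. Equation (21) gives $\mathcal R\ge c/n$, as required.

### B. Circular aperture

We compare $f$ with $-f$. Their terms $|u|^2$ are identical, so it suffices to make ${\rm Re}\,u$ small.

We use the standard iterated-box cutoff. Fix a closed square in $W$ of side $w\le1$. Let $\chi_N$ be the $N$-fold convolution of a normalized square of side $w/N$, translated into the fixed square. It is real, and

$$|\hat\chi_N|=|{\rm sinc}(wk_x/2N)\,{\rm sinc}(wk_y/2N)|^N\le\min(1,CN/|\mathbf k|)^N.$$

Thus $1/2\le|\hat\chi_N|\le1$ on $D$. Splitting the integral at $|\mathbf k|=CN$ gives

$$\left\|(1+|\mathbf k|)^t\hat\chi_N\right\|\le(CN)^{t+1}\qquad(0\le t\le N-2). \tag{22}$$

The diagonal Padé polynomials of the exponential are [21]

$$P_j(z)=\sum_{l=0}^j\frac{(2j-l)!\,j!}{(2j)!\,(j-l)!}\,\frac{z^l}{l!},$$

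and they satisfy

$$e^zP_j(-z)-P_j(z)=\frac{(-1)^jz^{2j+1}}{(2j)!}\int_0^1e^{tz}t^j(1-t)^j\,dt. \tag{23}$$

The coefficient of $z^l/l!$ is at most $2^{-l}$ and tends to $2^{-l}$. Hence $P_j(z)\to e^{z/2}$ uniformly on bounded sets.

Now define

$$\hat f=i\epsilon_jP_j(-\Delta)\,\hat\chi_N,\qquad N=dj+2,\qquad \epsilon_j=C_1^{-j}j^{-(d-1)j}.$$

The object $f$ is a combination of derivatives of $\chi_N$, so it is supported in $W$. By Eq. (22),

$$\|f\|\le\epsilon_jC^j\sum_{l\le j}\frac{j^{dl}}{l!}\le\epsilon_jC^je^jj^{(d-1)j},$$

which is at most $M$ if $C_1$ is large enough. On $D$ and for large $j$, the modulus $|\hat f|$ lies between $c\epsilon_j$ and $C\epsilon_j$. In particular $u\to0$ uniformly, so both intensities exceed $1/4$.

Because $\Delta^\#=-\Delta$ and $\hat\chi_N^\#=\hat\chi_N$, the spectrum of $2\,{\rm Re}\,u$ on $D$ is

$$F+F^\#=i\epsilon_j\,e^{p^\#}\hat\chi_N\left[e^\Delta P_j(-\Delta)-P_j(\Delta)\right].$$

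By Eq. (23), its modulus is at most $C^jj^{-(d+1)j}$. Choose the least $j$ for which this bound is at most $\sigma$. Then $(d+1)j\ln j=\ell\,[1+o(1)]$, and so

$$\epsilon_j=\sigma^{(d-1)/(d+1)+o(1)}.$$

Equation (21), applied to $\pm f$, completes the proof of part 2.

### C. Sensor size

Consider objects for which $\hat f$ is $\hat\chi_{4J+2}$ times a complex polynomial of degree at most $2J$ in each variable. They form a real space of dimension $2(2J+1)^2$, which exceeds the number of pixels. Some nonzero member therefore has $\mathbf Bf=0$, and $\pm f$ then give identically distributed data.

Normalize the largest coefficient of the polynomial to modulus 1. Equation (22) gives $\|f\|\le e^{CJ\ln J}$. Expanding the polynomial in Legendre polynomials on a square inside $D$ gives $\int_D|\hat f|^2\ge e^{-CJ}$. After rescaling to $\|f\|=M$, any estimator errs by at least $e^{-CJ\ln J}$ on one of $\pm f$. This proves part 3.

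## V. OPTICAL DEPTH AND PUPIL FUNCTION

### A. Recovering the optical depth

Equation (12) is not restricted to the aperture. Applying Lemma 3 along each real direction extends it to $\hat f\prec\sigma^{\nu(1-\tau)}$ for $|\mathbf k|\le\ell^\tau$, for any fixed $0<\tau<1$.

Let $f_\tau$ be $f_{\rm est}$ with all wavevectors beyond $\ell^\tau$ removed. Equations (9) and (10) give

$$\mathbb E\|f_\tau-f\|^2\le n^{-\nu(1-\tau)+o(1)}+\frac1{4\pi^2}\int_{|\mathbf k|>\ell^\tau}|\hat f|^2\,d\mathbf k. \tag{24}$$

Both terms tend to zero. For a cloud with ${\rm OD}\le{\rm OD}_{\max}$, where ${\rm OD}_{\max}$ is any finite bound, define

$${\rm OD}_{\rm est}=-2\ln\max\left(|1+f_\tau|,\;e^{-{\rm OD}_{\max}/2}\right).$$

By Eq. (1), $|{\rm OD}_{\rm est}-{\rm OD}|\le2e^{{\rm OD}_{\max}/2}|f_\tau-f|$. The optical depth is thus recovered in mean square, with no phase unwrapping and none of the bias found in Sec. I D. The second term of Eq. (24) is structure finer than the retained band, and it decays only slowly with $n$.

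### B. Anti-symmetric aberrations

The correlation measurements of Ref. [3] cannot detect odd aberrations. One odd coefficient was fitted there to an assumed cloud shape, and three were left undetermined. With a clipped aperture, a single noiseless image of an unknown cloud determines all of them.

Suppose that $(p_1,f_1)$ and $(p_2,f_2)$, with $f_1\ne0$, give the same image over the whole plane. The difference $Q_1-Q_2$ is entire in $(\phi,\alpha)$ and vanishes on the outer rectangle of Sec. III C. It therefore vanishes on the inner one, and Eq. (16) gives $e^{p_1}\hat f_1=e^{p_2}\hat f_2$.

On a generic line through the origin, $\hat f_1$ and $\hat f_2$ are then nonzero entire functions of order at most one with the same zeros. By Hadamard's factorization theorem, $p_1-p_2$ is affine on that line, and hence $\deg(p_1-p_2)\le1$. Every pupil coefficient of degree two or more is determined. This is a uniqueness statement only, and we do not claim a rate for it.

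## VI. CONCLUSION AND OUTLOOK

The nonlinear problem left open in Ref. [3] has a closed-form solution that converges at every optical depth. It needs one image, no initial guess and no additional reference beam. Its convergence exponent is optimal, and the sensor size it requires is optimal up to a factor of $\ln\ln n$. A partial obstruction of the rim, ordinarily regarded as a defect, raises the exponent from $(d-1)/(d+1)$ to 1.

The result has three limitations. First, the model assumes a thin cloud, a plane-wave probe, a point-like phase dot and a sharp aperture edge, and the filter requires a known pupil. Second, the lower bound for a circular aperture allows absorption and phase to vary independently. Enforcing Eq. (1) might improve that exponent, but cannot improve the clipped one.

Third, the rates are asymptotic, and the $o(1)$ terms may decay slowly for large windows. We have not shown a gain at the roughly 400 photo-electrons per pixel used in Ref. [3]. Equation (9) holds at any photon number and does not depend on the cloud, so it can be evaluated for a given microscope before any data are taken.

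## APPENDIX: FINITE SENSOR

Here we prove Lemma 1. Define

$$\mathcal K_j(q)=\frac1{2\pi}\cos^{2j}(q/2)\,\frac{\sin[(j+\frac12)q]}{\sin(q/2)}.$$

This is the Dirichlet kernel times a trigonometric polynomial of degree $j$ whose coefficients are nonnegative and sum to one. Convolution with $\mathcal K_j(q_x)\mathcal K_j(q_y)$ therefore multiplies each $\Phi_{\mathbf i}$ by a number in $[0,1]$, which is zero unless $|i_x|,|i_y|\le2j$. By the Cauchy–Schwarz inequality, the convolution is bounded by the first term in the lemma. It remains to compare its value at $\mathbf k_*$ with $\Phi(\mathbf k_*)$.

On the real axis, $2\pi|\mathcal K_j|\le(2j+1)\cos^{2j}(q/2)$. The region outside the square $|q_x|,|q_y|\le\delta$ therefore contributes at most $(2j+1)^2\cos^{2j}(\delta/2)$.

For the remaining region, let $G$ be holomorphic and bounded by 1 on $|q|\le\delta$. In the integral $\int_{-\delta}^\delta\mathcal K_jG\,dq$, deform the path to the lower semicircle and split the sine in the numerator into its two exponentials. Then move the term containing $e^{+i(j+1/2)q}$ to the upper semicircle. This crosses a simple pole at $q=0$, which contributes exactly $G(0)$.

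On each semicircle, the remaining integrand is bounded by a constant times

$$\left|\cos^2(q/2)\,e^{\pm iq}\right|^j=\left|\frac{1+e^{\pm iq}}2\right|^{2j}.$$

Here $|e^{\pm iq}|\le1$ and $e^{\pm iq}\ne1$, so by compactness this is at most $e^{-cj}$. Hence

$$\int_{-\delta}^\delta\mathcal K_jG\,dq=G(0)+O(e^{-cj}).$$

Apply this first in $q_x$ for each real $q_y$, and then in $q_y$, using $\int_{-\pi}^{\pi}|\mathcal K_j|\,dq\le2j+1$. The total error is at most $Cj^2e^{-cj}$. ∎
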